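\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{ON THE SYMMETRIES AND RECURSION OPERATORS OF NON-COMMUTATIVE BURGERS EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all local symmetries and all formal recursion operators of the
Burgers equation on an arbitrary finite dimensional Lie-admissible algebra.
This includes the left-handed, right-handed and mixed non-commutative Burgers
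equations on every finite dimensional associative algebra. As a consequence
we prove the claim of G\"urses, Karasu and Turhan that the mixed equation in a
free non-commuting variable has neither a hierarchy nor a recursion operator.
\end{abstract}

\section{Introduction}

The non-commutative (nc) Burgers equations are
\begin{equation}
u_t=u_{2x}+a\,uu_x+b\,u_xu ,\label{mix}
\end{equation}
where $a,b$ are real constants and $u$ takes values in an associative algebra.
If exactly one of $a,b$ vanishes, the equation is called right- or left-handed.
These two equations are linearized by a Cole-Hopf transformation
\cite{lrb,kup} and occur in the list of Olver and Sokolov \cite{os}. Recursion
operators for them were found by G\"urses, Karasu and Turhan \cite{gkt} and by
Carillo and Schiebold \cite{cs}; see also \cite{cls}.

If $ab\neq0$, the equation is called mixed. Hamanaka and Toda \cite{ham} gave a
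Lax pair for it when $a-b=2$. It was reported in \cite{gkt} that the mixed
equation has no higher symmetry among the nc-polynomials of order and degree at
most four, with coefficients depending on $t,x$. The absence of a Lax hierarchy
and of a recursion operator was stated there as a claim, without proof.

Three results are known which put no bound on the order. The classification of
Olver and Wang \cite{ow} excludes higher symmetries of the mixed equation in
the free algebra, provided that they are polynomial and independent of $t,x$.
Svinolupov \cite{svi} (see \cite[Section 5.3]{sok}) showed that multi-component
Burgers systems with nondegenerate higher symmetries correspond to
left-symmetric algebras. Popovych, Bihlo and Popovych \cite{pbp} described all
symmetries of the scalar Burgers equation. These results do not give the
symmetry algebra of (\ref{mix}) on a given non-commutative algebra. There a
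symmetry may contain constant elements, traces and non-polynomial functions of
the components of $u$, and its leading coefficient may be degenerate.

In this paper we solve this problem for a class which contains both
(\ref{mix}) and Svinolupov's systems, namely the Burgers equations on
Lie-admissible algebras. We classify their formal recursion operators in
Section 2 and their symmetries in Section 3. No assumption is made on the
order, the leading coefficient or the dependence on $t,x$. Symmetries of order
three or more exist exactly when a certain algebra $\cC$ of constant matrices
is nonzero, and then they exist in every order. In Section 4 we apply this to
(\ref{mix}) and obtain explicit lists for unital algebras with $a+b\ne0$, for
matrices and for the free algebra. In particular we prove the claim of
\cite{gkt}, and we add a point symmetry which is missing from the list given
there.

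We use the formal series of the symmetry approach \cite{msy}. The conjugation
by the operator $\cN$ below is suggested by the form of the recursion operators
in \cite{gkt,cs}. The point is that it remains useful when the equation is not
integrable.

\section{Classification of Recursion Operators}

Let $V$ be a finite dimensional real algebra with product $\circ$. We assume
that $V$ is Lie-admissible, that is, $\{v,y\}=v\circ y-y\circ v$ satisfies the
Jacobi identity. The Burgers equation on $V$ is
\begin{equation}
u_t=F\equiv u_{2x}+2u\circ u_x+f(u),\qquad f(u)=\{u,u\circ u\}.\label{eq}
\end{equation}
Equation (\ref{mix}) is the case $v\circ y=\frac12(a\,vy+b\,yv)$, for which
$f=0$. Put
\[
A_vy=v\circ y,\qquad B_vy=y\circ v,\qquad K(v,y)=[A_v,A_y]-A_{\{v,y\}} .
\]
The tensor $K$ is the curvature of the left-invariant connection defined by
$\circ$. It vanishes exactly when $V$ is left-symmetric.

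A differential function of order at most $n$ is a smooth function of $t$, $x$
and the components of $u,u_x,\dots,u_{nx}$, defined on a product of intervals.
We write $D_x,D_t$ for the total derivatives by virtue of (\ref{eq}),
$Q_*$ for the Fr\'echet derivative of $Q$, and
\[
\cF=F_*,\qquad \cH=D_t-\cF,\qquad \Box=\partial_t-\partial_x^2 .
\]
A \emph{symmetry} is a $V$-valued differential function $Q$ with $\cH Q=0$.
A \emph{formal recursion operator} is a series $\cR=\sum_{j\le n}r_jD_x^j$, whose
coefficients are $\operatorname{End}V$-valued differential functions, such that
$\cR_t=[\cF,\cR]$, or equivalently $[\cH,\cR]=0$. The recursion operators of
\cite{gkt,cs} expand into such series. Nonlocal variables are not allowed in
symmetries or in the coefficients $r_j$.

We introduce
\begin{gather*}
\nabla=D_x+A_u,\qquad \cN=\nabla-B_u,\qquad w=\nabla u,\qquad \nabla_t=D_t+A_w,\\
U\phi=K(\phi,u)u,\qquad \cJ=\nabla_t-\nabla^2-U .
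\end{gather*}
Then $F=\cN w$. Both $\nabla$ and $\cN$ are invertible as formal series. Any
series can be expanded in powers of $\nabla$, with the same order and leading
coefficient.

\begin{lemma}\label{l1}
We have $[\nabla_t,\nabla]=K(w,u)$, $\ \cJ u=\cJ w=0$ and $\cH\cN=\cN\cJ$.
\end{lemma}

\begin{proof}
Since $F-D_xw=\{u,w\}$, we get
$[\nabla_t,\nabla]=A_{\{u,w\}}+[A_w,A_u]=K(w,u)$. Next,
$\nabla_tu=F+w\circ u=\nabla^2u$ and $Uu=0$, so $\cJ u=0$. Hence
$\nabla_tw=\nabla\nabla_tu+K(w,u)u=\nabla^2w+Uw$, so $\cJ w=0$.

From $F=\cN w$ we have $\cF\psi=\cN(\nabla+B_u)\psi+\{\psi,w\}$. By the Jacobi
identity $\cN$ is a derivation of the bracket. Therefore
\begin{align*}
\cH\cN\phi&=\cN D_t\phi+\{\cN w,\phi\}+\{w,\cN\phi\}-\cN(\nabla+B_u)\cN\phi\\
&=\cN\big(\nabla_t-B_w-(\nabla+B_u)(\nabla-B_u)\big)\phi\\
&=\cN\big(\nabla_t-\nabla^2-B_{u\circ u}+[A_u,B_u]+B_u^2\big)\phi .
\end{align*}
The last three terms in the parentheses send $\phi$ to
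\[
-\phi\circ(u\circ u)+u\circ(\phi\circ u)-(u\circ\phi)\circ u+(\phi\circ u)\circ u=-K(\phi,u)u .
\qedhere
\]
\end{proof}

So $\cR$ is a formal recursion operator if and only if $\cN^{-1}\cR\cN$ commutes
with $\cJ$. The answer will involve the following spaces, in which the
conditions are imposed for all $v,y\in V$:
\begin{align*}
\cE&=\{r\in\operatorname{End}V:\ [A_v,r]=0\},\\
\cC_0&=\{r\in\cE:\ K(rv,v)v=0\},\\
\cC_1&=\{r\in\cE:\ K(ry,v)v=rK(y,v)v\},\\
\cC&=\{r\in\cC_1:\ rK(v,y)=0\}.
\end{align*}
We also put $\cC_j=\cC$ for $j\ge2$. Note that
$\cC\subset\cC_1\subset\cC_0\subset\cE$, and that $\cC_1$ consists of the
elements of $\cE$ which commute with $U$.

\begin{lemma}\label{l2}
Let $\cS=r\nabla^n+r_1\nabla^{n-1}+r_2\nabla^{n-2}+\cdots$, and let $[\cJ,\cS]$ have
order at most $d$.

i) If $d\le n$, then $r=r(t)\in\cE$.

ii) If $d\le n-1$, then $r(t)\in\cC_1$, $\ r_1=r_1(t,x)\in\cE$ and $2\partial_xr_1=r_t$.

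iii) If $d\le n-2$ and $n\neq0$, then $r(t)\in\cC$.
\end{lemma}

\begin{proof}
Put $\cT=\nabla_t-U$. For an $\operatorname{End}V$-valued function $g$ write
$\nabla(g)=[\nabla,g]$ and $\cT(g)=[\cT,g]$. If $g$ has order exactly $m\ge0$,
then $\nabla(g)$ has order exactly $m+1$. By Lemma \ref{l1},
\[
\Omega\equiv[\cJ,\nabla]=[\cT,\nabla]=K(w,u)+\nabla(U).
\]
The coefficients of $\nabla^{n+1},\nabla^n,\nabla^{n-1}$ in $[\cJ,\cS]$ are
\[
-2\nabla(r),\qquad \cT(r)-\nabla^2(r)-2\nabla(r_1),\qquad
\cT(r_1)-\nabla^2(r_1)+nr\Omega-2\nabla(r_2).
\]
If the first vanishes, then $r=r(t,x)$ and $r_x+[A_u,r]=0$. This gives i).

If the second also vanishes, then $2\nabla(r_1)=r_t-[U,r]$ has order at most
zero. So $r_1=r_1(t,x)$ and
\[
2\partial_xr_1+2[A_u,r_1]=r_t-[U,r].
\]
The terms of degree $0,1,2$ in $u$ give ii).

If the third also vanishes, then $g=2r_2-nrU$ satisfies
\[
\nabla(g)=\partial_tr_1-[U,r_1]+nrK(u_x+u\circ u,u).
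\]
Hence $g=g(t,x,u)$, and the terms with $u_x$ give $g_u(v)=nrK(v,u)$. It follows
that $g_{uu}(v,y)=nrK(v,y)$. The left side is symmetric in $v,y$ and the right
side is skew-symmetric. So $nrK=0$.
\end{proof}

Conversely, every constant $c\in\cC_1$ commutes with $\nabla,\nabla_t,U$, and
hence with $\cJ$. If $c\in\cC$, then also $c\,\Omega=0$. For any integer $j$
the commutator $[\cJ,\nabla^j]$ is a sum of terms $\pm\nabla^k\Omega\nabla^l$, so
\begin{equation}
[\cJ,c\nabla^j]=0,\qquad c\in\cC .\label{comm}
\end{equation}
For a scalar function $g(t,x)$ we have
\begin{equation}
[\cJ,g]=\Box g-2g_x\nabla .\label{scal}
\end{equation}
This leads to the following description.

\begin{proposition}\label{p1}
The formal recursion operators of (\ref{eq}) are exactly the series
\begin{equation}
\cR=\cN\Big(c+\sum_{j\le n}p_j(t,x)\nabla^j\Big)\cN^{-1},\label{R}
\end{equation}
where $c\in\cC_1$ is constant, the $p_j$ take values in $\cC$, and
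\begin{equation}
2\partial_xp_{j-1}=\Box p_j\label{rec}
\end{equation}
for all $j$, with $p_j=0$ for $j>n$.
\end{proposition}

\begin{proof}
By (\ref{comm}) and (\ref{scal}), a series $\sum p_j(t,x)\nabla^j$ with
coefficients in $\cC$ commutes with $\cJ$ if and only if (\ref{rec}) holds. So
(\ref{R}) is a formal recursion operator.

Now let $\cS=r\nabla^n+\cdots$ commute with $\cJ$. If $n\ne0$, then $r=r(t)\in\cC$
by Lemma \ref{l2}. If $n=0$, then $r(t)\in\cC_1$. In this case differentiate
$\cS$ with respect to the explicit variable $x$. The result commutes with $\cJ$
and equals $\frac12r_t\nabla^{-1}+\cdots$ by Lemma \ref{l2} ii). Hence
$r_t\in\cC$, and after subtracting the constant $c=r(t_0)$ we again have
$r(t)\in\cC$.

Starting from $p_n=r$, solve (\ref{rec}) for $p_{n-1},p_{n-2},\dots$ in $\cC$ by
integration in $x$. Subtracting $\sum p_j\nabla^j$ from $\cS$ lowers its order.
We repeat this step. Each coefficient is changed finitely many times, so we
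obtain (\ref{R}).
\end{proof}

Put $G=t\nabla+\frac x2$. Every $c\in\cC$ gives the two recursion operators
\begin{equation}
\cN c\nabla\cN^{-1},\qquad \cN cG\cN^{-1}.\label{two}
\end{equation}
For the right-handed equation and $c=1$ they are the operators of \cite{gkt}.

\section{Classification of Symmetries}

Let
\begin{equation}
\phi=\sum_{j=0}^mp_j(t,x)\nabla^ju ,\label{phi}
\end{equation}
where $p_0\in\cE$, $\ p_j\in\cC_j$ for $j\ge1$, and (\ref{rec}) holds for
$1\le j\le m+1$ with $p_{m+1}=0$. For constant $c\in\cC_j$ and $j\ge1$ we have
$\cJ(c\nabla^ju)=0$. This follows from $\cJ w=0$ if $j=1$, and from (\ref{comm})
and $\cJ u=0$ if $j\ge2$. For constant $c\in\cE$ we have $\cJ(cu)=-K(cu,u)u$.
Using (\ref{scal}) and Lemma \ref{l1} we find
\begin{equation}
\cH\cN\phi=\cN\big((\Box p_0)u-K(p_0u,u)u\big).\label{defect}
\end{equation}
The right side has order at most one, whatever $m$ is. This allows us to reduce
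any symmetry to order zero.

\begin{proposition}\label{p2}
The symmetries of (\ref{eq}) are exactly the functions
\begin{equation}
Q=\cN\Big(\sum_{j=0}^mp_j\nabla^ju\Big)+su+h .\label{Q}
\end{equation}
Here $p_j,s,h$ are functions of $t,x$ with values in $\cC_j$, in the
derivations of $V$, and in $V$, respectively, and

i) $2\partial_xp_{j-1}=\Box p_j$ for $1\le j\le m+1$, with $p_{m+1}=0$;

ii) $\Box p_0=2s_x+2A_h$, $\quad s_t+s_{xx}=2(B_{h_x}-A_{h_x})$, $\quad\Box h=0$;

iii) $[A_v,B_h]v=K(h,v)v$ for all $v\in V$.

\noindent
The representation is unique. If $p_m\ne0$, then $Q$ has order $m+1$ and leading
coefficient $p_m$.
\end{proposition}

\begin{proof}
The last two assertions follow from
$\cN(p_m\nabla^mu)=p_mu_{(m+1)x}+\cdots$.

Suppose that $Q$ has order $n\ge1$ and that $\cH Q$ has order at most one. The
Fr\'echet derivative of $\cH Q$ gives
\[
[\cH,Q_*]=(\cH Q)_*+\cF'[Q],
\]
where $\cF'[Q]=2A_QD_x+\cdots$ is obtained by differentiating the coefficients
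of $\cF$ along $Q$. The right side is an operator of order at most one. So
Lemma \ref{l2} applies to $\cS=\cN^{-1}Q_*\cN$ with $d=1$. It shows that
$r=\partial Q/\partial u_{nx}$ depends only on $t$. Its values lie in $\cE$ if
$n=1$, and in $\cC_{n-1}$ if $n\ge2$. Take $p_{n-1}=r$, solve (\ref{rec}) for
$p_{n-2},\dots,p_0$ in the same space, and form $\phi$ as in (\ref{phi}). Then
$Q-\cN\phi$ has order less than $n$. By (\ref{defect}), $\cH(Q-\cN\phi)$ still
has order at most one.

By induction every symmetry has the form $Q=\cN\phi+q(t,x,u)$, with $\phi$ as in
(\ref{phi}). Put $\rho=\Box p_0\in\cE$. A function of this form is a symmetry if
and only if
\begin{equation}
\cH q+\cN\big(\rho u-K(p_0u,u)u\big)=0 .\label{det}
\end{equation}
The terms with $u_{2x}$ cancel in (\ref{det}). The only term quadratic in $u_x$
is $-q_{uu}(u_x,u_x)$. So $q=s(t,x)u+h(t,x)$, and (\ref{det}) is polynomial in
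$u,u_x$. Its terms of degree two in $u$ and one in $u_x$ come only from
$D_x(K(p_0u,u)u)$. They vanish exactly when $p_0\in\cC_0$. What remains is
\begin{align*}
0={}&\Box h+(\Box s-2B_{h_x}+\rho_x)u+(\rho-2s_x-2A_h)u_x\\
&+2\big(s(u\circ u_x)-(su)\circ u_x-u\circ(su_x)\big)\\
&+\big(\{u,\rho u\}-2u\circ(s_xu)-f'(u)h\big)+\big(sf(u)-f'(u)su\big).
\end{align*}
These six groups have different bidegrees in $(u,u_x)$, so each must vanish.
The first three are equivalent to ii). The fourth says that $s$ is a
derivation, and then the sixth vanishes.

For the fifth group we use that $\rho=2s_x+2A_h$ lies in $\cE$ and that $s_x$ is
a derivation:
\[
\{u,\rho u\}=\rho(u\circ u)-(\rho u)\circ u
=2u\circ(s_xu)+2h\circ(u\circ u)-2(h\circ u)\circ u .
\]
Also $f'(u)h=\{h,u\circ u\}+\{u,h\circ u+u\circ h\}$. Hence the fifth group equals
\[
K(h,u)u-u\circ(u\circ h)+(u\circ u)\circ h ,
\]
and its vanishing is condition iii).
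\end{proof}

\begin{corollary}\label{c1}
The following are equivalent: (\ref{eq}) has a symmetry of order at least
three; it has symmetries of all positive orders; it has a formal recursion
operator of nonzero order; $\cC\ne0$. For each $c\in\cC$ the symmetries
$\cN(c\nabla^ju)$, $j\ge0$, commute.
\end{corollary}

\begin{proof}
The equivalences follow from Propositions \ref{p1} and \ref{p2}. The linear
part of $\cN(c\nabla^ju)$ is $cu_{(j+1)x}$. So the commutator of two of these
symmetries has no constant or linear terms, and by (\ref{Q}) such a symmetry
is zero.
\end{proof}

The space $\cC$ contains an invertible element if and only if $K=0$. For the
class (\ref{eq}) this recovers Svinolupov's criterion \cite{svi}.

To solve the conditions of Proposition \ref{p2} we use a known fact about the
heat equation (see \cite{kp}), and include its short proof.

\begin{lemma}\label{l3}
A differential operator $\sum_{j=0}^nc_j(t,x)\partial_x^j$ commutes with $\Box$ if
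and only if it is a constant linear combination of the operators
$(t\partial_x+\frac x2)^k\partial_x^l$, $\ k+l\le n$.
\end{lemma}

\begin{proof}
Both $\partial_x$ and $t\partial_x+\frac x2$ commute with $\Box$. In general,
commutation means that $2\partial_xc_{j-1}=\Box c_j$ for all $j$, with
$c_{-1}=c_{n+1}=0$. So $c_n=c_n(t)$, and $c_{n-i}$ is a polynomial in $x$ of
degree at most $i$ in which $x^i$ has the coefficient $c_n^{(i)}/(2^ii!)$. Now
$\Box c_0=0$ gives $c_n^{(n+1)}=0$. We can therefore cancel $c_n$ by a
combination with $k+l=n$ and use induction.
\end{proof}

The same proof works when the $c_j$ take values in a decreasing chain of vector
spaces. The constant with indices $k,l$ then lies in the space with index
$k+l$. For example, the symmetries (\ref{Q}) with $s=h=0$ are spanned by
$\cN(cG^k\nabla^lu)$ with $c\in\cC_{k+l}$.

\section{Mixed nc-Burgers equations}

Let $\fA$ be a finite dimensional real associative algebra, with left and right
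multiplications $L_v,R_v$. For equation (\ref{mix}) we have
\[
A_v=\tfrac12(aL_v+bR_v),\qquad B_v=\tfrac12(aR_v+bL_v),\qquad
\{v,y\}=\tfrac12(a-b)[v,y].
\]
Using $[L_v,L_y]=L_{[v,y]}$, $\ [R_v,R_y]=-R_{[v,y]}$ and $[L_v,R_y]=0$, we find
\begin{equation}
K(v,y)z=[A_v,B_y]z=\tfrac14ab\,[[v,y],z].\label{K}
\end{equation}
So condition iii) of Proposition \ref{p2} becomes
\begin{equation}
ab\,[[h,v],v]=0\qquad\mbox{for all }v .\label{hc}
\end{equation}

Suppose first that $\fA$ has a unit and $a+b\neq0$. By scaling $u$ we may take
$a+b=2$. Then $1$ is also the unit for $\circ$, and $\nabla1=u$. Define
\begin{align*}
Z&=\{c\in\fA:\ ab\,[[c,v],y]=0\ \mbox{ for all }v,y\},\\
I&=\{c\in Z:\ ab\,c\,[[v,y],z]=0\ \mbox{ for all }v,y,z\}.
\end{align*}

\begin{proposition}\label{p3}
Let $\fA$ be unital and $a+b=2$. Then
\[
\cE=\cC_0=\cC_1=\{B_c:c\in Z\},\qquad \cC=\{B_c:c\in I\}.
\]
The symmetries of (\ref{mix}) are exactly the finite sums
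\begin{equation}
Q=\sum_{k+l\ge1}\cN G^k\nabla^lc_{kl}+s_0u ,\label{QA}
\end{equation}
where $s_0$ is a constant derivation of $\circ$, and the constants $c_{kl}$ lie in
$Z$ for $k+l\le2$ and in $I$ for $k+l\ge3$. This representation is unique.
\end{proposition}

\begin{proof}
If $r\in\cE$, then $rv=r(v\circ1)=v\circ(r1)$, so $r=B_c$ with $c=r1$. By
(\ref{K}), $B_c\in\cE$ if and only if $c\in Z$. If $ab=0$, then $K=0$ and the
first assertion follows.

Let $ab\ne0$ and $c\in Z$. Every $[c,v]$ is central, so by the Jacobi identity
$c$ commutes with all commutators. Moreover $0=[[c,vy],v]=[c,v][y,v]$. Since
$B_cy-yc$ is central,
\[
[[B_cy,v],v]=[[y,v],v]\,c+2[y,v][c,v]=[[y,v],v]\,c=B_c[[y,v],v].
\]
Hence $B_c\in\cC_1$. Also $B_cK(v,y)z=\frac14ab\,c\,[[v,y],z]$, which identifies
$\cC$.

In Proposition \ref{p2} we can now write $p_j=B_{c_{j+1}}$, where
$c_j(t,x)\in Z$ for all $j\ge1$ and $c_j\in I$ for $j\ge3$. Derivations
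annihilate $1$. So the first equation in ii), applied to $1$, gives
$\Box c_1=2h$. Thus $h\in Z$, and (\ref{hc}) holds. Conditions ii) become
\[
\Box c_1=2h,\qquad s_x=B_h-A_h,\qquad s_t=B_{h_x}-A_{h_x},\qquad \Box h=0 .
\]
Choose $c_0(t,x)\in Z$ with $\partial_xc_0=h$ and $\partial_tc_0=h_x$. Then
$s=s_0+B_{c_0}-A_{c_0}$ with $s_0$ constant. The operator $B_{c_0}-A_{c_0}$ is
an inner derivation of $\fA$, so $s$ is a derivation of $\circ$ exactly when
$s_0$ is. Since $su+h=s_0u+\cN c_0$, we get
\[
Q=\cN\sum_{j\ge0}B_{c_j}\nabla^j1+s_0u .
\]
The remaining conditions are $2\partial_xc_{j-1}=\Box c_j$ for $j\ge1$ and
$\Box c_0=0$. They say that $\sum c_j\partial_x^j$ commutes with $\Box$. Now
Lemma \ref{l3} gives (\ref{QA}), because $B_c$ commutes with $\nabla$ for
constant $c\in Z$, and the term $\cN c_{00}$ can be absorbed into $s_0u$. All
these steps are reversible. Uniqueness holds because $\cN G^k\nabla^lc$ has
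order $k+l$ and leading coefficient $t^kB_c$.
\end{proof}

The scalar values of $c_{kl}$ with $k+l\le2$ give five point symmetries. In the
original scaling they are spanned by
\begin{gather*}
\sigma_1=u_t,\qquad \sigma_2=u_x,\qquad \sigma_3=2tu_t+xu_x+u,\\
\sigma_4=1+(a+b)tu_x,\qquad \sigma_5=x+(a+b)(t^2u_t+txu_x+tu).
\end{gather*}
The projective symmetry $\sigma_5$ is absent from part ii) of the Proposition in
\cite{gkt}. It can be checked directly from $\cH\sigma_1=\cH\sigma_3=0$ and
$\cH x=-(a+b)(xu_x+u)$. For $\fA=\mathbb R$, formula (\ref{QA}) is the theorem
of \cite{pbp}. For matrices we have the following result.

\begin{proposition}\label{p4}
Let $\fA$ be the algebra of real $N\times N$ matrices, $N\ge2$, and let $M$
denote an arbitrary constant matrix.

i) If $ab(a+b)\ne0$, the symmetries of (\ref{mix}) are spanned by
$\sigma_1,\dots,\sigma_5$ and $[M,u]$. The symmetry algebra has dimension
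$N^2+4$. The only formal recursion operators are the constant multiples of the
identity.

ii) If $a=2$, $b=0$, the symmetries are spanned by $\cN G^k\nabla^lM$,
$\ k,l\ge0$. Those of order at most $n$ form a space of dimension
$\frac12(n+1)(n+2)N^2-1$. The formal recursion operators are given by (\ref{R})
with $\cC_1=\cC=\{R_M\}$. The left-handed case follows by transposition.

iii) If $b=-a\ne0$, the symmetries are spanned by $\sigma_1,\sigma_2,\sigma_3$,
$[M,u]$ and the scalar matrices
\[
h(t,x)\ \mbox{ with }\ \Box h=0,\qquad (tD_x+\tfrac x2)^kD_x^l\tr u,\quad k,l\ge0 .
\]
The formal recursion operators are $\lambda+\pi P$. Here $\lambda$ is a constant,
$\pi v=(\tr v/N)1$, and $P$ is a scalar series with coefficients depending only
on $t,x$ which commutes with $\Box$.
\end{proposition}

\begin{proof}
If $a+b\ne0$, a derivation of $\circ$ is also a derivation of the product
$vy+yv$. By Herstein's theorem \cite{her}, such a map on a prime ring of
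characteristic other than two is a derivation of the ring. So it has the form
$[M,\cdot\,]$.

In case i), for $c\in Z$ every $[c,v]$ is scalar and traceless, hence zero. So
$Z=\mathbb R1$, and $I=0$ because double commutators do not all vanish. In case
ii), $Z=I=\fA$ and $\cN M=[u,M]$. Both cases now follow from Propositions
\ref{p1} and \ref{p3}.

In case iii), $v\circ y=\frac a2[v,y]$. The adjoint representation of $sl_N$ is
absolutely irreducible, so $\cE$ is spanned by $1$ and $\pi$. By (\ref{K}),
$\cC_1=\cE$ and $\cC=\mathbb R\pi$. The projection $\pi$ commutes with $\cN$ and
$\nabla$, and $\pi\cN=\pi\nabla=\pi D_x$. So Proposition \ref{p1} gives the
recursion operators.

For an idempotent $v$ we have $\operatorname{ad}_v^3=\operatorname{ad}_v$, so
(\ref{hc}) implies $[h,v]=0$. Idempotents span $\fA$. Hence $h$ is scalar and
$A_h=B_h=0$. A derivation of the Lie algebra $gl_N$ has the form
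$s=\kappa\pi+[M,\cdot\,]$ with $\kappa$ scalar. The conditions $2s_x=\Box p_0\in\cE$
and $s_t+s_{xx}=0$ force $[M,\cdot\,]$ to be constant.

On $sl_N$, therefore, $p_j=0$ for $j\ge2$, and $p_0,p_1$ are scalars such that
$p_1\partial_x+p_0$ commutes with $\Box$. By Lemma \ref{l3} these components can
be removed by subtracting a combination of $\cN\nabla u=\sigma_1$,
$\ \cN u=\sigma_2$ and $\cN Gu=\frac12\sigma_3$. After subtracting also $[M,u]$
and $h$, we are left with the scalar matrix $P\tr u$, where $P$ is a linear
differential operator. Since $\tr u$ satisfies the heat equation, this is a
symmetry exactly when $P$ commutes with $\Box$. Lemma \ref{l3} completes the
proof.
\end{proof}

We turn to the free algebra, which is the setting of \cite{gkt}. Here a symmetry
is an nc-polynomial in $u,u_x,u_{2x},\dots$ whose coefficients are smooth
functions of $t,x$. The coefficients of a formal recursion operator are finite
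sums of terms $g(t,x)L_pR_q$, where $p,q$ are monomials, possibly equal to $1$.

\begin{proposition}\label{p5}
Let $ab\neq0$ and let $u$ be a free non-commuting variable.

i) If $a+b\ne0$, the symmetries of (\ref{mix}) are spanned by
$\sigma_1,\dots,\sigma_5$.

ii) If $a+b=0$, they are spanned by $\sigma_1,\sigma_2,\sigma_3$ and the solutions
$h(t,x)$ of the heat equation.

iii) The only formal recursion operators are the constant multiples of the
identity.
\end{proposition}

\begin{proof}
The listed functions are symmetries for all $N$, and $N\times N$ matrices
satisfy no nonzero polynomial identity of degree less than $2N$ \cite{al}. So
they are symmetries in the free algebra.

Let $Q$ be any symmetry. Evaluate it on matrices of size $N>\max(2,\deg Q)$ and
apply Proposition \ref{p4}. The function $Q$ is equivariant under conjugation,
and so are all the spanning functions other than $[M,u]$. Hence the term
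$[M,u]$ is equivariant, and so it vanishes. This proves i). In case ii), after
subtracting the listed symmetries we get an nc-polynomial whose value on
matrices is the scalar matrix $P\tr u$. Its homogeneous parts of degree other
than one are identities, so they vanish. Its linear part $\sum g_j(t,x)u_{jx}$
takes only scalar values, so it vanishes too.

For iii), evaluate a formal recursion operator $\cR$ on matrices of any size
$N\ge2$. By Proposition \ref{p4} it equals $\lambda+\pi P$, with $P=0$ unless
$a+b=0$. At $u=u_x=\dots=0$ the coefficients of $\cR$ are scalar multiples of the
identity and do not depend on $N$. Hence $P=0$, and $\lambda$ does not depend on
$N$. Each coefficient of $\cR-\lambda$, applied to a further free variable, is
then an identity for matrices of all sizes. So it is zero.
\end{proof}

Proposition \ref{p5} proves the claim of \cite{gkt}. The mixed equation has no
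nontrivial recursion operator, and no local flow of order three or more, of Lax
form or otherwise, is compatible with it.

On a particular non-commutative algebra the answer can be different. By
(\ref{K}), the mixed equation has a higher symmetry with invertible leading
coefficient exactly when $[[v,y],z]=0$ holds identically in $\fA$. This is the
case for Grassmann algebras, where (\ref{two}) with $c=1$ are recursion
operators for all $a,b$.

Degenerate hierarchies occur as well. Let $ab\ne0$ and $a+b=2$. Let $\fA$ be the
free unital algebra on two generators modulo all words of length four, and let
$J$ be its radical. Then $Z=\mathbb R1\oplus J^2$ and $I=J^2$. So there are
symmetries of all orders, but from order three on their leading coefficients
are nilpotent. For upper triangular matrices of size $N\ge2$, on the other hand,
$Z=\mathbb R1$ and $I=0$. In that case there is no symmetry of order three or
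more, although every diagonal entry of $u$ satisfies the scalar Burgers
equation.

\begin{thebibliography}{99}

\bibitem{lrb} D. Levi, O. Ragnisco and M. Bruschi, Continuous and discrete matrix
Burgers' hierarchies, Nuovo Cimento B {\bf 74} (1983) 33--51.

\bibitem{kup} B. A. Kupershmidt, On a group of automorphisms of the
noncommutative Burgers hierarchy, J. Nonlinear Math. Phys. {\bf 12} (2005) 539--549.

\bibitem{os} P. J. Olver and V. V. Sokolov, Integrable evolution equations on
associative algebras, Commun. Math. Phys. {\bf 193} (1998) 245--268.

\bibitem{gkt} M. G\"urses, A. Karasu and R. Turhan, On non-commutative integrable
Burgers equations, arXiv:0904.0901.

\bibitem{cs} S. Carillo and C. Schiebold, On the recursion operator for the
non-commutative Burgers hierarchy, J. Nonlinear Math. Phys. {\bf 19} (2012), no.~1.

\bibitem{cls} S. Carillo, M. Lo Schiavo and C. Schiebold, Recursion operators
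admitted by non-Abelian Burgers equations: some remarks, arXiv:1606.07270.

\bibitem{ham} M. Hamanaka and K. Toda, Noncommutative Burgers equation,
J. Phys. A {\bf 36} (2003) 11981; hep-th/0301213.

\bibitem{ow} P. J. Olver and J. P. Wang, Classification of integrable
one-component systems on associative algebras, Proc. London Math. Soc. {\bf 81}
(2000) 566--586.

\bibitem{svi} S. I. Svinolupov, On the analogues of the Burgers equation,
Phys. Lett. A {\bf 135} (1989) 32--36.

\bibitem{sok} V. V. Sokolov, Symmetry approach to integrability and
non-associative algebraic structures, arXiv:1711.10624.

\bibitem{pbp} D. R. Popovych, A. Bihlo and R. O. Popovych, Generalized symmetries
of Burgers equation, arXiv:2406.02809.

\bibitem{msy} A. V. Mikhailov, A. B. Shabat and R. I. Yamilov, The symmetry
approach to the classification of non-linear equations. Complete lists of
integrable systems, Russian Math. Surveys {\bf 42} (1987), no.~4, 1--63.

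\bibitem{kp} S. D. Koval and R. O. Popovych, Point and generalized symmetries of
the heat equation revisited, J. Math. Anal. Appl. {\bf 527} (2023) 127430.

\bibitem{her} I. N. Herstein, Jordan derivations of prime rings,
Proc. Amer. Math. Soc. {\bf 8} (1957) 1104--1110.

\bibitem{al} S. A. Amitsur and J. Levitzki, Minimal identities for algebras,
Proc. Amer. Math. Soc. {\bf 1} (1950) 449--463.

\end{thebibliography}

\end{document}
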